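# A few-body expansion for the two-dimensional attractive Fermi gas that converges at every fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of approximants, built from vacuum few-body traces, for the pressure of unpolarized two-dimensional spin-1/2 fermions with zero-range attraction. We prove that it converges in the continuum and thermodynamic limits at every temperature $T>0$, chemical potential, and coupling, the superfluid region included. The approximant of order $M$ involves at most $2M+1$ particles of each spin and has explicit upper and lower error bounds of size $O(\ln^3M/M)$. The density, compressibility, and Tan's contact follow by finite differences. The key step is a deformation of the virial series whose zeros are real and stay away from the origin, uniformly in the volume and the lattice spacing.

*Introduction.–* In two dimensions (2D), an arbitrarily weak contact attraction binds a pair of fermions, and the binding energy $\varepsilon_B$ is the only scale that the interaction supplies. The thermodynamics of the unpolarized gas is therefore a universal function of the fugacity $z=e^{\beta\mu}$ and the coupling $\beta\varepsilon_B$. This one function describes a classical gas, a degenerate Fermi gas, a gas of dimers, and the expected Berezinskii-Kosterlitz-Thouless superfluid. It has been measured with ultracold atoms [1].

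On the theory side, the equation of state was obtained in the Luttinger-Ward approximation in Ref. [2]. Anderson and Drut [3] computed the density, pressure, compressibility, and contact by Monte Carlo, on lattices of up to $19^2$ sites with statistical errors of about 3%. Their analytic benchmark was the virial expansion, which applies only at low fugacity. Later simulations extrapolated to the continuum and located the transition [4,5]. The virial series has been carried to fifth order and resummed by Padé methods [6], and a cumulant expansion has been proposed for higher densities [7]. Neither comes with a proof of convergence or a bound on the remainder. In three dimensions, diagrammatic series have been resummed in the normal phase [8].

Rigorous results are more recent. Goto proved that the energy of the zero-range gas is bounded below by a constant times the particle number [9]. A Lee-Yang theorem [10] and efficient simulation algorithms [10,11] have been found for attractive Hubbard models, that is, at a fixed lattice cutoff.

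In this work we give a convergent representation, with a proved error bound, of the function that Ref. [3] estimated. It holds at zero lattice spacing and infinite volume, over the whole finite-temperature phase diagram. To our knowledge, no such expansion was known for this gas. The work is analytic, and no numerical values are reported.

*Hamiltonian and many-body method.–* We set $\hbar=m=k_B=1$ and use a periodic square lattice of spacing $\ell$ and side $L$, with $L/\ell$ odd. The Hamiltonian is

$$
\hat H=\sum_{k,s}\epsilon_k\hat n_{ks}-\frac g{\ell^2}\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad
\frac1g=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\frac1{k^2+\varepsilon_B},\tag{1}
$$

with $\epsilon_k=k^2/2$ in the Brillouin zone. We write $\mathcal Z={\rm Tr}\,z^{\hat N}e^{-\beta\hat H}$, $\int_k=L^{-2}\sum_k$, and $\int_x=\ell^2\sum_x$. "The limit" means $\ell\to0$ followed by $L\to\infty$, and a quantity converges if its upper and lower iterated limits agree. The pressure is defined by $\beta P=\lim L^{-2}\ln\mathcal Z$; we do not assume that this limit exists.

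Choose an energy $\Lambda$ and define

$$
w_k=\frac\Lambda{\Lambda+k^2},\qquad \hat W=\prod_{k,s}w_k^{\hat n_{ks}/2},\qquad \hat Q^\dagger=\sum_k\hat c^\dagger_{k\uparrow}\hat c^\dagger_{-k\downarrow}.
$$

We leave $\hat H$ unchanged and deform only the factor $z^{\hat N}$. For $0\le t\le1$, put $\alpha=z\sqrt{t(1-t)}$ and

$$
\Psi(t)={\rm Tr}\big[\hat X_te^{-\beta\hat H}\big],\qquad
\hat X_t=\hat We^{\alpha\hat Q^\dagger}(tz)^{\hat N}e^{\alpha\hat Q}\hat W.\tag{2}
$$

Then $\Psi(0)=1$, and $\Psi(1)$ is the partition function with the momentum-dependent fugacity $zw_k$.

Only equal powers of $\hat Q$ and $\hat Q^\dagger$ contribute to the trace. Each pair that they remove and restore carries a factor $t(1-t)z^2$, and every other particle carries a factor $tz$. Hence, in the expansion

$$
\psi(t)\equiv L^{-2}\ln\Psi(t)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,c_jt^j,\tag{3}
$$

$c_j$ is a polynomial in $z$ whose coefficients involve at most $j$ particles of each spin. As with virial coefficients, the same few-body data serve for every $z$. The Supplemental Material proves that each $c_j$ has a finite limit. From these limits we form the $M\times M$ matrix $\mathsf H_{ij}(t)=c_{i+j}+tc_{i+j+1}$ and set

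$$
S_M(t)=\sum_{i,j=1}^Mc_{i+1}[\mathsf H(t)^{-1}]_{ij}c_{j+1},\qquad
p_M=c_1-\int_0^1tS_M(t)\,dt,\tag{4}
$$

using the pseudoinverse if $\mathsf H$ is singular. The function $S_M$ is the $[M-1/M]$ Padé approximant of $(c_1-\psi')/t$.

The proofs use auxiliary fields. Let $v_x$ be the unit vector at site $x$ divided by $\ell$. For each time step $\delta\tau$, form the one-particle matrix

$$
e^{-\delta\tau\,\epsilon}\prod_x(1+\sigma_xv_xv_x^T),\qquad \sigma_x=\pm\ell\sqrt{g\,\delta\tau},
$$

with independent fair signs. Let $U_\tau$ be the product of these matrices up to time $\tau$, and let $\Gamma(U_\tau)$ be its action on the Fock space of both spins. Brackets denote the average over signs followed by $\delta\tau\to0$, so that $\langle\Gamma(U_\tau)\rangle=e^{-\tau\hat H}$. Every determinant averaged below is linear in $\Gamma(U_\tau)$, so the limit $\delta\tau\to0$ exists for it.

Put $V=w^{1/2}U_\beta w^{1/2}$ and $A=1+zV$. A particle-hole transformation of the down spins turns $\hat Q$ into a one-body operator. It also replaces the down-spin propagator $tzV$ by its inverse transpose, with a prefactor $\det(tzV)$. The free-fermion trace formula then gives

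$$
\Psi(t)=\left\langle\det\begin{pmatrix}1+zV&\alpha\\ \alpha V/(tz)&1+tzV^T\end{pmatrix}\right\rangle
=\big\langle\det(1-t+tA^TA)\big\rangle.\tag{5}
$$

*Analysis and Results.–* Throughout, $b=\varepsilon_B+T$ and $\Lambda>b$. We abbreviate

$$
\zeta=ze^{\beta b/2},\qquad \mathcal L=\frac{\Lambda\ln(\Lambda/b)}{\Lambda-b}\ge1,\qquad \rho=1+3\sqrt{\beta b}\,\zeta\mathcal L .
$$

**Theorem.** For all $z,\beta,\varepsilon_B>0$ the pressure exists. For every $M\ge1$ and $a>0$,

$$
p_M-E_-\le\beta P\le p_M+E_+,\tag{6}
$$

where

$$
E_+=\frac{2048\,\zeta b^2\mathcal L}{\pi\Lambda},\qquad
E_-=\frac{\Lambda a^2}{4\pi}\operatorname{arsinh}\frac1a+c_1\Big[a^2+\operatorname{sech}^2\Big(2M\operatorname{arsinh}\frac a\rho\Big)\Big],
$$

and $0\le c_1\le b(\zeta+\zeta^2\mathcal L^2)/\pi$. At fixed $\Lambda$, $p_M$ is nonincreasing in $M$. With $\Lambda=bM/\ln^2M$,

$$
\beta P=p_M+O(\ln^3M/M),\tag{7}
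$$

uniformly on compact sets of positive $(z,\beta,\varepsilon_B)$.

We first show that the zeros of $\Psi$ are real, then bound them, and finally compare $\Psi$ with $\mathcal Z$. The use of Lee-Yang zeros to obtain Padé bounds goes back to work on the Ising model [12]. The main difficulty here is that the bound on the zeros must survive the zero-range limit.

Let $F$ be a linear combination of the minors of a symmetric matrix $X$. Write $D_Y$ for the derivative in the direction of a matrix $Y$, and $D_v$ for the derivative in the direction $vv^T$. Directions are held fixed under further differentiation. By the matrix determinant lemma, for $Y=r\,vv^T+r'uu^T+\sigma(vu^T+uv^T)$,

$$
F(X+Y)=F+D_YF+(rr'-\sigma^2)D_vD_uF.\tag{8}
$$

Call $F$ *stable* if it has no zero with ${\rm Im}\,X$ positive definite. By Hurwitz's theorem, a limit of stable functions is stable or identically zero.

**Lemma 1.** The following functions are stable:

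$$
\Phi(X)=\left\langle\det\left[X-z\begin{pmatrix}0&V^T\\V&0\end{pmatrix}\right]\right\rangle,\qquad
f_\tau(Y)=\big\langle\det(1-YU_\tau wU_\tau^T)\big\rangle .
$$

This Lee-Yang property is closely related to that of Ref. [10]. We prove the form we need by the methods of Refs. [13,14].

*Proof.* For a real symmetric $X_0$, the function $\det(X+X_0)$ is stable. By Eq. (8), adding $\pm\sigma(vu^T+uv^T)$ to $X$ and averaging replaces $F$ by $F-\sigma^2D_vD_uF$. We claim that this preserves stability.

Suppose that $F$ is stable and that $F=\sigma^2D_vD_uF$ at a point with ${\rm Im}\,X>0$. The function $D_vF=\lim_{r\to\infty}F(X+rvv^T)/r$ is then not identically zero, so it is stable. The same holds for $D_uF$. At the point in question,

$$
F\big(X+rvv^T-(\sigma^2/r)uu^T\big)=rD_vF-(\sigma^2/r)D_uF .
$$

The right side vanishes for some $r\ne0$ with ${\rm Im}\,r\ge0$. Since also ${\rm Im}(-1/r)\ge0$, this contradicts the stability of $F$.

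Now let $U=O_n\cdots O_1$, where each factor is either a fixed real matrix or one of the matrices $1+\sigma_xv_xv_x^T$. Consider the quadratic form

$$
(x_0,y)^TX(x_0,y)+2y^Tx_n+2\sum_{i=1}^ny_i^T(O_ix_{i-1}-x_i).
$$

Each random sign enters its matrix through one term of the kind just treated. The averaged determinant is therefore stable as a function of a full symmetric matrix added to it.

The block of the auxiliary variables $x_i,y_i$ with $i\ge1$ has constant determinant $\pm1$. Its Schur complement is $X+\left(\begin{smallmatrix}0&U^T\\U&0\end{smallmatrix}\right)$. By Hurwitz's theorem the averaged determinant of this complement is stable in $X$, also as $\delta\tau\to0$, because its leading term $\det X$ is nonzero.

Taking $U=-zV$ gives $\Phi$. Taking $U=U_\tau$ and $X=(w^{-1}+i0)\oplus Y^{-1}$ shows that $f_\tau\ne0$ for ${\rm Im}\,Y<0$. Complex conjugation gives the same for ${\rm Im}\,Y>0$. ∎

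Let $F$ be real and stable. At a real point where $F\neq0$, put $\pi_v=-D_vF/F$ and $\pi_{vu}=D_vD_uF/F$. The polynomial $1-\pi_vr-\pi_ur'+\pi_{vu}rr'$ has no zero with both $r$ and $r'$ in the upper half plane. Solving for $r'$ gives the Rayleigh inequality [15],

$$
D_u\pi_v=\pi_v\pi_u-\pi_{vu}\ge0.\tag{9}
$$

Call a matrix $Y\ge0$ *admissible* if $f_\tau>0$ on the segment from $0$ to $Y$.

**Lemma 2.** For $F=f_\tau$ and admissible $Y$, the quantities $\pi_v$, $\pi_{vu}$, and $D_Y\pi_v$ are nonnegative at $Y$, and

$$
D_Y\pi_{vu}\le2(\pi_vD_Y\pi_u+\pi_uD_Y\pi_v).\tag{10}
$$

*Proof.* Write $Y$ as a sum of matrices $yy^T$. By Eq. (9), $\pi_v$ is nondecreasing along the segment. For $v\neq0$ it starts from $\langle v^TU_\tau wU_\tau^Tv\rangle>0$. Thus $-D_vf_\tau$ is stable and positive on the segment. Applying Eq. (9) to this function shows that $\pi_{vu}/\pi_v$ is also nondecreasing. At the origin $\pi_{vu}$ is an averaged Gram determinant, so $\pi_{vu}\ge0$.

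Along the line $Y+r\,yy^T$, the functions $\pi_v,\pi_u,\pi_{vu}$ are affine in $r/(1-r\pi_y)$. By Eq. (9), $\pi_v\pi_u-\pi_{vu}$ is a nonnegative polynomial of degree at most two in this variable. Its discriminant gives

$$
\begin{aligned}
|\pi_vD_y\pi_u+\pi_uD_y\pi_v-D_y\pi_{vu}|&\le2\sqrt{(\pi_v\pi_u-\pi_{vu})\,D_y\pi_v\,D_y\pi_u}\\&\le\pi_vD_y\pi_u+\pi_uD_y\pi_v .
\end{aligned}
$$

Summing over $y$ proves Eq. (10). ∎

The next lemma is the central estimate. Its proof adapts the barrier method of Marcus, Spielman, and Srivastava [14] to imaginary time, with a barrier that follows the two-body problem.

**Lemma 3.** $\Psi(t)=\prod_i(1+tx_i)$ with real $x_i\ge-1$. Sufficiently near the limit, $x_i\le\rho^2-1$ for all $i$.

*Proof.* Let $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By Lemma 1, the polynomial

$$
\Phi(\lambda-\Sigma)=\langle\det(\lambda^2-A^TA)\rangle
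$$

has only real roots $\lambda$. Writing it as $\prod_i(\lambda^2-1-x_i)$ and using Eq. (5) proves the first statement. The upper bound takes four steps.

*(i) The two-body profile.* Put $\Pi(E)=\int_k(k^2+E)^{-1}$, $g_b=1/\Pi(b)$, and $J=1/g-1/g_b$. In the limit,

$$
4\pi J\to\ln(b/\varepsilon_B)>1/(\beta b).\tag{11}
$$

On functions of $k^2$, define $hG=k^2G-g_b\int_kG$. Its eigenfunctions are $\phi_E=(k^2-E)^{-1}$, where $g_b\int_k\phi_E=1$. One eigenvalue is $-b$, and all the others are positive. With $r_E=1/\int_k\phi_E^2$ and $K=\Lambda[\Pi(b)-\Pi(\Lambda)]$, partial fractions give

$$
G(s)\equiv e^{-sh}w=\sum_E\frac{Kr_E}{\Lambda+E}\,e^{-sE}\phi_E .
$$

All the weights are positive, and their sum is $g_b\int_kG$. The equation $\partial_sG=-k^2G+g_b\int_kG$ then shows that $G$ is positive and largest at $k=0$. There $\phi_E=-1/E$, so only the bound state contributes positively:

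$$
\max_kG(s)\le\frac{Kr_{-b}\,e^{sb}}{b(\Lambda-b)}\le\frac{g_b}b\int_kG(s).\tag{12}
$$

Expanding the constant function in the $\phi_E$ and evaluating at $k=0$ gives $\sum_{E>0}r_E/E=r_{-b}/b-g_b$. Since $e^{-\beta E}\le1/(e\beta E)$ and $\beta b\ge1$,

$$
q\equiv\int_kwG(\beta)=\sum_E\frac{K^2r_Ee^{-\beta E}}{(\Lambda+E)^2}\le\frac87\,\frac{K^2r_{-b}\,e^{\beta b}}{(\Lambda-b)^2}.\tag{13}
$$

In the limit, $r_{-b}\to4\pi b$ and $K/(\Lambda-b)\to\mathcal L/4\pi$.

*(ii) The flow.* A new factor $O$ in $U_\tau$ replaces $Y$ by $O^TYO$ in $f_\tau$. Equation (8) therefore gives

$$
\partial_\tau f_\tau=D_{\mathcal KY}f_\tau-g\int_xD_{v_x}D_{Yv_x}f_\tau .\tag{14}
$$

For $Y$ diagonal in momentum, which is the only case we need, $\mathcal KY=-2\epsilon Y+g\int_kY$.

Take $Y(\tau)=\theta(\tau)G(\beta-\tau)$, with $\theta>0$ to be chosen, and suppose that it is admissible. Define

$$
\mathcal F=-\ln f_\tau,\qquad \nu=L^{-2}D_Y\mathcal F,\qquad \Delta=g_b\int_kY,\qquad v=v_x,\qquad u=Yv_x ,
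$$

with all derivatives evaluated at $Y(\tau)$. By translation invariance, $\pi_v$, $\pi_u$, $\pi_{vu}$ and their derivatives $D_Y$ do not depend on $x$. Since $\int_xv_xv_x^T=1$, we have $D_1\mathcal F=L^2\pi_v$ and $D_{Y^2}\mathcal F=L^2\pi_u$. Equation (12) says that $Y\le\Delta/b$, and hence $\pi_u\le\Delta\nu/b$.

Let $\theta$ solve $\dot\theta/\theta=-2g\Delta\pi_v/b$. Then

$$
R\equiv-\dot Y-\mathcal KY=gJ\Delta-(\dot\theta/\theta)Y\ \ge\ gJ\Delta+2g\pi_vY^2 .
$$

Evaluate Eq. (14) along $rY(\tau)$ and differentiate in $r$ at $r=1$. This gives

$$
\dot\nu=-L^{-2}(1+D_Y)D_R\mathcal F+g(2+D_Y)\pi_{vu}.
$$

By Lemma 2, $(1+D_Y)D_R\mathcal F$ is monotone in $R$. Using also Eqs. (9) and (10),

$$
\begin{aligned}
\dot\nu&\le-gJ\Delta(1+D_Y)\pi_v-2g\pi_v(1+D_Y)\pi_u+2g(\pi_v\pi_u+\pi_vD_Y\pi_u+\pi_uD_Y\pi_v)\\
&=-gJ\Delta\pi_v-g(J\Delta-2\pi_u)D_Y\pi_v .
\end{aligned}
$$

As long as $\nu\le Jb/2$ we have $2\pi_u\le J\Delta$, and so

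$$
\dot\nu\le\frac{Jb}2\,\frac{\dot\theta}\theta\le0.\tag{15}
$$

Only the renormalized coupling $J$ appears in this inequality.

*(iii) Integration.* At $\tau=0$ we have $f_0(Y)=\prod_k(1-Y_kw_k)$. Thus $Y(0)$ is admissible and $\nu(0)<Jb/2$ whenever

$$
1/\theta(0)>\max_kG(\beta)+2q/(Jb).
$$

Equation (15) keeps $\nu$ below $Jb/2$. Because $\nu\ge0$, it also gives $\theta(0)/e\le\theta(\tau)\le\theta(0)$.

By Lemma 2, $\mathcal F$ is increasing and convex on the segment from $0$ to $Y$. Hence $f_\tau\ge e^{-L^2\nu}$ there. Admissibility cannot be lost, and the solution continues to $\tau=\beta$.

Now insert Eqs. (11)–(13) and use $e(1+16/7)<9$. Near the limit we obtain

$$
f_\beta(\theta w)>0\quad\text{for}\quad0\le\theta\le\big(9\beta b\,\mathcal L^2e^{\beta b}\big)^{-1}.
$$

Since $\Phi(\lambda)=\langle\det(\lambda^2-z^2VV^T)\rangle$, this means that $\Phi(\lambda)>0$ for $\lambda\ge\rho-1$.

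*(iv) Passing from $V$ to $A$.* Consider the real matrices $X$ such that $\Phi(X+\lambda)>0$ for all $\lambda\ge0$. At $X+\lambda$, the ratio $D_y\Phi/\Phi$ is nonincreasing in $\lambda$ by Eq. (9), and it tends to zero. It is therefore nonnegative. Since $\Phi$ is affine in the direction $yy^T$, the matrix $X+yy^T$ has the same property as $X$. By repetition, so does every matrix larger than $X$.

The scalar matrix $\rho-1$ has this property, and $\rho-\Sigma\ge\rho-1$. Hence $\Phi(\lambda-\Sigma)>0$ for $\lambda\ge\rho$. ∎

**Lemma 4.** Let $t=1/(1+a^2)$. Up to terms that vanish in the limit,

$$
\psi(t)-\frac{\Lambda a^2}{4\pi}\operatorname{arsinh}\frac1a\ \le\ L^{-2}\ln\mathcal Z\ \le\ \psi(1)+E_+ .\tag{16}
$$

*Proof.* The operator $z^{-\hat N/2}\hat X_tz^{-\hat N/2}$ is a product of commuting positive factors, one for each pair of modes $(k\uparrow,-k\downarrow)$. A factor equals $tw_k$ on the singly occupied states. On the empty and doubly occupied states it is

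$$
\begin{pmatrix}1&w_k\sqrt{t(1-t)}\\w_k\sqrt{t(1-t)}&tw_k^2\end{pmatrix}\le1+\frac{t(1-t)w_k^2}{1-tw_k^2}.
$$

Consequently,

$$
\psi(t)-L^{-2}\ln\mathcal Z\le\int_k\frac{a^2w_k^2}{1+a^2-w_k^2}\ \longrightarrow\ \frac{\Lambda a^2}{4\pi}\,\frac{\operatorname{arsinh}(1/a)}{\sqrt{1+a^2}},
$$

which proves the first inequality.

For the second we need Goto's stability bound [9] with a more general dispersion. If $\xi_k>0$ is a function of $k^2$ with $g\int_k(2\xi_k)^{-1}\le1$, then

$$
\hat H\ge\sum_{k,s}(\epsilon_k-\xi_k)\hat n_{ks}.\tag{17}
$$

To prove this, replace $\epsilon$ by $\xi$ in $\hat H$ and $U_\tau$, and call the new Hamiltonian $\hat H_\xi$. Evaluate Eq. (14) at $Y=-(2\xi)^{-1}$, where $\mathcal KY\ge0$. For $Y\le0$, each determinant in the average has $D_v\le0$ and $D_vD_u\ge0$. So $f_\tau(Y)$ is nonincreasing in $\tau$. Each determinant is also at least a $\tau$-independent positive multiple of $\|\Gamma(U_\tau)\|$. Thus $\|e^{-\tau\hat H_\xi}\|$ is bounded in $\tau$, which gives $\hat H_\xi\ge0$ and Eq. (17).

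Now put $\omega=k^2+b$, $\eta=1/(\beta b)$, and $\gamma=\eta\Lambda/(8\mathcal L)$. Choose

$$
2\xi=\omega(1-\vartheta),\qquad \vartheta=\frac{2\gamma}\omega\ln\frac1w+\frac\eta8\sqrt{\frac b\omega}\ \le\ \frac38 .
$$

Each of the two terms contributes $\eta/4$ to $\int_b^\infty\vartheta\,d\omega/\omega$. In the limit, therefore, $4\pi[\int_k(2\xi)^{-1}-\Pi(b)]\le4\eta/5$. By Eq. (11), the hypothesis of Eq. (17) holds near the limit. With $\hat B=\sum_{k,s}\ln(1/w_k)\hat n_{ks}$, we obtain

$$
\beta(\hat H-\gamma\hat B)\ge\sum_{k,s}\Big(\tfrac1{16}\sqrt{\omega/b}-\tfrac12\beta b\Big)\hat n_{ks}.
$$

Let $\bar B$ be the thermal average of $\hat B$. The Peierls-Bogoliubov inequality and $\mathcal Z\ge1$ give

$$
\beta\gamma\bar B/L^2\le2\zeta\int_ke^{-\sqrt{\omega/b}/16}.
$$

The limit of the right side is at most $256\,\zeta b/\pi=\beta\gamma E_+$. Finally, Jensen's inequality gives $\Psi(1)\ge\mathcal Ze^{-\bar B}$. ∎

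*Proof of the theorem.* By Lemma 3, the positive measures $L^{-2}\sum_ix_i^2\delta_{x_i}$ are supported in $[-1,\rho^2-1]$. Their moments $c_2,c_3,\dots$ converge, so the measures converge weakly to a measure $\chi$. For $t<1$, $\psi(t)$ thus converges to

$$
\psi_\infty(t)=c_1t-\int_0^tt'S(t')\,dt',\qquad S(t)=\int\frac{d\chi(x)}{1+tx}.
$$

On each lattice $\psi$ is concave and $\Psi(1)\ge1$, so $0\le\psi(1)\le\psi(t)/t$. It follows that $\psi_\infty\ge0$, that $\int_0^1tS\,dt\le c_1$, and that $\limsup\psi(1)\le\psi_\infty(1^-)$.

The expression for $S_M$ in Eq. (4) is the maximum of $\int[2\varphi-(1+tx)\varphi^2]\,d\chi$ over polynomials $\varphi$ of degree below $M$. So $S_M$ is nonnegative and nondecreasing in $M$, and

$$
S(t)-S_M(t)=\min_\varphi\int\frac{[1-(1+tx)\varphi(x)]^2}{1+tx}\,d\chi(x)\ge0 .
$$

Hence $p_M\ge\psi_\infty(1^-)$, and Lemma 4 gives $\limsup L^{-2}\ln\mathcal Z\le p_M+E_+$.

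The square bracket is an arbitrary polynomial of degree at most $M$ that equals one at $x=-1/t$. Take it proportional to the Chebyshev polynomial of the interval $[-1,\rho^2-1]$. For $0<t\le t_a\equiv1/(1+a^2)$, this gives

$$
S-S_M\le S\operatorname{sech}^2\big[2M\operatorname{arsinh}(a/\rho)\big].
$$

Since $S_M\ge0$,

$$
p_M-\psi_\infty(t_a)\le c_1(1-t_a)+\int_0^{t_a}t(S-S_M)\,dt .
$$

Together with Lemma 4, these two bounds give $\liminf L^{-2}\ln\mathcal Z\ge p_M-E_-$.

From Eq. (5), $c_1=2z\int_kwe^{-\beta\epsilon}+z^2q_B$, where $q_B$ is $q$ with $g_b$ replaced by $g$. The Dyson series of $q$ has positive terms and $g<g_b$, so $q_B\le q$. Equation (13) then gives the stated bound on $c_1$.

Finally, take $\Lambda=bM/\ln^2M$ and $a=\rho\sinh[(\ln M)/(2M)]$. Then $\mathcal L$ and $\rho$ are $O(\ln M)$, $c_1=O(\ln^2M)$, and $a=O(\ln^2M/M)$. The squared hyperbolic secant is at most $4/M^2$. Both $E_+$ and $E_-$ are therefore $O(\ln^3M/M)$. Letting $M\to\infty$ shows that the upper and lower limits of $L^{-2}\ln\mathcal Z$ agree, and Eqs. (6) and (7) follow. ∎

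We now turn to the other quantities computed in Ref. [3]. Let $P_M^\pm=T(p_M\pm E_\pm)$, with the parameters just chosen. Since $P$ is convex in $\mu$, the density $n=\partial P/\partial\mu$ obeys

$$
\frac{P_M^-(\mu)-P_M^+(\mu-\delta)}\delta\le n\le\frac{P_M^+(\mu+\delta)-P_M^-(\mu)}\delta\tag{18}
$$

for every $\delta>0$. With $\delta=M^{-1/4}$, the two sides converge to the left and right derivatives of $P$. They coincide wherever the density is defined, which excludes at most countably many $\mu$.

With the same $\delta$, the second difference quotients of $Tp_M$ and $P$ differ by $O(\ln^3M/\sqrt M)$. The former therefore converges to $n^2\kappa$ wherever the compressibility $\kappa$ exists. By convexity, this is the case for almost every $\mu$.

In the convention of Ref. [3], the contact per unit area is $4\pi\,\partial P/\partial\ln\varepsilon_B$. The function $\ln\mathcal Z$ is increasing and convex in $g$. For small $\ell$, $g$ is convex in $\ln\varepsilon_B$ on any bounded interval, because $1/g$ has slope $-1/4\pi+O(\ell^2)$ and curvature $O(\ell^2)$. So $P$ is convex in $\ln\varepsilon_B$, and Eq. (18) in this variable gives converging bounds on the contact.

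*Additional Tests and Crosschecks.–* Three cases can be checked by hand. Without interactions, $x_k=(1+zw_ke^{-\beta\epsilon_k})^2-1$. Then $\psi(1)$ tends to the ideal-gas value of $\beta P$ as $\Lambda\to\infty$ for every $z$, although the virial series diverges for $z>1$.

On a single site with $\ell=1$, $\mathcal Z=1+2z+z^2e^{\beta g}$ has nonreal zeros in $z$. The argument above therefore cannot be applied to the ordinary virial series. In contrast, $\Psi=1+t(\mathcal Z-1)$ has a real zero in $t$, as Lemma 3 requires.

Lastly, the two-body term of $c_1$ can be evaluated in the limit. At coupling $g$, the Stieltjes transform $\sum_Er_E/(E+E')$ tends to $4\pi/\ln(E'/\varepsilon_B)$. Its pole and cut give

$$
q_B=\frac{\Lambda^2}{4\pi}\ln^2\frac\Lambda{\varepsilon_B}\left[\frac{\varepsilon_Be^{\beta\varepsilon_B}}{(\Lambda-\varepsilon_B)^2}+\int_0^\infty\frac{e^{-\beta E}\,dE}{(\Lambda+E)^2\,[\pi^2+\ln^2(E/\varepsilon_B)]}\right].
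$$

At $\beta=0$ this equals $\Lambda/4\pi=\int_kw^2$, as it must. At $\beta>0$ it grows as $\ln^2\Lambda$, which explains why $\Lambda$ has to be increased together with $M$ rather than sent to infinity first.

*Summary and conclusions.–* We have expressed the equation of state of the unpolarized 2D attractive Fermi gas as a limit of few-body approximants, with an explicit two-sided error of order $\ln^3M/M$. The representation has no statistical, time-step, lattice, or finite-size error. It requires no assumption about the phase of the gas. The density, compressibility, and contact are recovered wherever they are defined.

The constants in Eq. (6) have not been optimized. At the orders that few-body calculations reach today, the guaranteed intervals are much wider than Monte Carlo error bars. The advance over Refs. [3–7] lies in the proof of convergence and in its range, not in numerical precision. Sharpening the constants and computing the higher $c_j$ remain open.

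## Supplemental Material

We show that each $c_j$ has a finite limit. Treat the particles as distinguishable. A Taylor coefficient of $\Psi$ is then a finite linear combination of traces ${\rm Tr}[Oe^{-\beta H}]$ at fixed particle number. Here $O$ is a permutation times a tensor product of one-particle operators $w$ and pair operators $|w\rangle\langle w|$, with $|w\rangle=\sum_kw_k|k,-k\rangle$.

### Zero lattice spacing

We follow the resolvent method of Refs. [16]. Fix $L$, and regard each lattice space as a subspace of the space of all momenta in $(2\pi/L)\mathbb Z^2$, extending operators by zero. Because $\sum_kw_k^2<\infty$, each $O$ converges in Hilbert-Schmidt norm.

Write $H=H_0-g\sum_pI_p^\dagger I_p$. The index $p$ runs over pairs of opposite spin, and $I_p$ is $L^{-1}$ times the sum over the relative momentum of the pair. With $R_0=(H_0+E)^{-1}$, define

$$
T_p=(1/g-I_pR_0I_p^\dagger)^{-1},\qquad C_{pp'}=I_pR_0I_{p'}^\dagger\quad(p\ne p').
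$$

Then

$$
(H+E)^{-1}=R_0+\sum R_0I_{p_1}^\dagger T_{p_1}C_{p_1p_2}T_{p_2}\cdots T_{p_r}I_{p_r}R_0,\tag{S1}
$$

where the sum is over all sequences in which consecutive pairs differ.

Once the conserved momenta are fixed, $C_{pp'}$ is a matrix in two momenta $k,k'$. Its entries lie between $0$ and $L^{-2}(\epsilon_k+\epsilon_{k'}+E)^{-1}$. The Schur test with weight $(\epsilon_k+E)^{-1/2}$ bounds its norm uniformly in $\ell$ and in $E\ge L^{-2}$.

The operator $T_p$ is diagonal. By convexity, $I_pR_0I_p^\dagger\le\Pi(E)$. For large $E$ and all sufficiently small $\ell$, $T_p$ is therefore positive and as small as we please. Hence $H+E>0$, and Eq. (S1) converges in norm, uniformly in $\ell$.

Each entry of $T_p$ converges as $\ell\to0$. Indeed, subtract from each term of the sum $I_pR_0I_p^\dagger$ the part of the integral in Eq. (1) over the corresponding momentum cell. The differences are $O(|k|^{-3})$, uniformly in $\ell$.

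The columns of the other factors in Eq. (S1) converge entrywise and have uniformly small square-summable tails. All factors thus converge strongly. So does the resolvent, and with it $e^{-\beta H}$.

The operator $I_pR_0^{3/4}$ is uniformly bounded, so Eq. (S1) gives $(H+E)^{-1}\le{\rm const}\cdot R_0^{1/2}$. By the min-max principle, $e^{-\beta H}$ is uniformly bounded in Hilbert-Schmidt norm. It therefore converges weakly in the Hilbert-Schmidt class, and every trace ${\rm Tr}[Oe^{-\beta H}]$ converges.

### Infinite volume

The same fixed-$L$ limit can be reached with a Gaussian regulator. Keep all momenta, replace $I_p$ by $I_pe^{-\delta(\epsilon_i+\epsilon_j)}$ for $p=(i,j)$, and take

$$
\frac1g=\int\frac{d^2k}{(2\pi)^2}\frac{e^{-2\delta k^2}}{k^2+\varepsilon_B}.
$$

The estimates above hold uniformly for small $\delta$. As $\delta\to0$, each factor in Eq. (S1) has the same limit as before.

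At fixed $\delta$ the interaction is bounded, so we may expand in $g$. We also write $w_k=\Lambda\int_0^\infty e^{-s(\Lambda+k^2)}ds$. By the linked-cluster theorem, $c_j=c_j^+-c_j^-$, where $c_j^\pm\ge0$ collect the connected diagrams of each sign, divided by $L^2$.

At fixed times and parameters $s$, a connected diagram with $r$ loops is an $L$-independent positive multiple of

$$
L^{-2r}\sum_{k\in(2\pi\mathbb Z/L)^{2r}}e^{-k\cdot\mathcal Qk}=\frac1{(4\pi)^r\sqrt{\det\mathcal Q}}\sum_{n\in\mathbb Z^{2r}}e^{-L^2\,n\cdot\mathcal Q^{-1}n/4},
$$

where $\mathcal Q$ is positive definite and we have used Poisson summation. The right side decreases with $L$. Hence $c_j^+$ and $c_j^-$ are nonincreasing in $L$.

At fixed $L$, the sum $c_j^++c_j^-$ is bounded uniformly in $\delta$. It is dominated by the sum of all diagrams of that order taken with positive signs, which is a finite combination of the traces treated above.

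By Helly's selection theorem, there is a sequence $\delta\to0$ along which $c_j^\pm$ converge for all $L\ge1$. Their limits are nonnegative and nonincreasing in $L$, so they converge as $L\to\infty$. Their difference is the zero-range coefficient $c_j$, which therefore has a finite limit. ∎
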